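# Entrywise Analysis of Majority Dynamics and the Optimal Power of Few

Claude

*Autonomous unpublished manuscript*

**Abstract.** In majority dynamics, every vertex of a graph repeatedly adopts the opinion held by most of its neighbors. Tran and Vu conjectured that on $G(n,p)$ an initial lead $S_0$ of order $p^{-1/2}$ suffices for a unanimous win. This was known only for $p\ge(\log n)^{-1/16}$.

We prove the conjecture whenever $np\ge n^{\varepsilon}$, for any fixed $\varepsilon>0$. When $p\to0$, we show that from every initial configuration, including a balanced one, the opinion that leads after one step wins with high probability, and
$$\mathbb P(+1\text{ wins})=\Phi\big(S_0\sqrt{2p/\pi}\big)+o(1).$$
We also determine the exact number of steps to unanimity, apart from boundary exponents. At smaller densities the conjecture remains open, but we lower the best known sufficient lead down to the connectivity threshold. The proofs adapt the leave-one-out, first-order analysis of eigenvectors to a discontinuous iteration.

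## 1 Introduction

A number of processes on networks are nonlinear power iterations: a vector is multiplied by a random matrix, rounded entry by entry, and multiplied by the same matrix again. Spectral norm estimates describe such a process once the iterate is well aligned with the leading eigenvector. The outcome, however, is often decided earlier, when the alignment is far below the noise level. This phase is hard to analyze because the iterate depends on the matrix.

Abbe, Fan, Wang and Zhong (2020) faced the same dependence for eigenvectors of random matrices with low expected rank. By deleting one row and column at a time, they obtained a first-order approximation that is accurate in every entry, so that signs can be read from it. This paper carries their idea over to majority dynamics.

### 1.1 A sample problem

Let $A$ be the adjacency matrix of $G\sim G(n,p)$, and put $d=np$. Fix initial opinions $z\in\{\pm1\}^n$. Majority dynamics is the iteration
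$$x^0=z,\qquad x^{t+1}=\operatorname{sgn}\big(Ax^t+\tfrac12x^t\big).\tag{1.1}$$
The term $\frac12x^t$ makes a vertex keep its opinion in a tie. The *lead* on day $t$ is $S_t=\sum_ix_i^t$, and we write $m_t=S_t/n$. An opinion *wins* if all vertices eventually hold it.

How large an initial lead is needed to win? For small leads, $S_1$ has mean of order $\sqrt d\,S_0$ and standard deviation of order $\sqrt n$. The initial lead is therefore visible on day one only if $|S_0|\gtrsim p^{-1/2}$. Tran and Vu (2023, Conjecture 1.11) proposed that this is the only obstruction.

**Conjecture (optimal power of few).** Let $d\ge(1+\lambda)\log n$ with $\lambda>0$ fixed. For every $\eta>0$ there is a constant $C$ such that $S_0\ge Cp^{-1/2}$ makes $+1$ win with probability at least $1-\eta$.

For $d=n^\alpha$, a proof has to follow the process for about $1/\alpha$ days, starting from a signal no larger than the noise of the first day.

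### 1.2 First-order approximation of the dynamics

Up to its diagonal, $\mathbb EA$ is the rank-one matrix $p\mathbf 1\mathbf 1^T$. We establish two approximations:
$$Ax^t\approx d\,m_t\mathbf 1,\qquad m_{t+1}\approx g_t\sqrt d\,m_t\quad(t\ge1).$$
The first holds in the $\ell_\infty$ norm. The second holds with universal constants $g_t>0$ while $\sqrt d\,m_t$ is small, even when $m_1$ is pure noise. Together they give the following.

**Theorem 1.1** (Simpler form of Theorem 3.1). *Fix $\varepsilon>0$, and suppose $p\to0$ and $d\ge n^\varepsilon$. For any $z$, with probability $1-o(1)$, we have $S_1\neq0$ and every vertex holds the opinion $\operatorname{sgn}(S_1)$ from day $\lceil1/\varepsilon\rceil+2$ onward. Moreover,*
$$\mathbb P(+1\text{ wins})=\Phi\big(S_0\sqrt{2p/\pi}\big)+o(1).\tag{1.2}$$

Combined with the known dense case, this proves the conjecture at all polynomial degrees and identifies the best constant $C$.

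### 1.3 Related works

Benjamini et al. (2016) conjectured that a uniformly random start, whose lead has order $\sqrt n$, produces near-unanimity whenever $d\to\infty$. Progress was made by Fountoulakis et al. (2020), Chakraborti et al. (2023), Kim and Tran (2025) and Jaffe (2025). Recently Goel and Sah (2026) proved unanimity for all $d\ge n^\varepsilon$, using the enumeration of graphs with given degrees. Theirs is the closest work to ours. It requires a lead of order $\sqrt n$, which exceeds $p^{-1/2}$ by a factor $\sqrt d$, and they note that smaller leads would need finer error estimates.

The study of small leads began with Tran and Vu (2020). Berkowitz and Devlin (2022) proved a central limit theorem for $S_1$ and suggested that the first day decides the winner. Sah and Sawhney (2024) confirmed this, and found the winning probability, when $p$ and $1-p$ are at least $(\log n)^{-1/16}$. For sparse graphs, Tran and Vu (2023) showed that a lead of order $n/d$ suffices. Jaffe (2025) obtained the sufficient lead
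$$\max\big\{p^{-1/2}e^{C\sqrt{\log(1/p)}},\ Cnd^{-3/2}\big\};$$
see also Kim and Tran (2025). Theorem 3.1 replaces this by $\max\{Cp^{-1/2},\,nd^{-\kappa}\}$ for any fixed $\kappa$.

Several of our ingredients have precedents.

- Leave-one-out arguments for iterations appear in Zhong and Boumal (2018).
- The recursion for histories under an external input is the dynamic cavity method. Kanoria and Montanari (2011) used it, with its Gaussian limit, to show that a bias $d^{-\kappa}$ suffices on the infinite regular tree. The Gaussian limit is also known in physics (Eissfeller and Opper, 1992).
- Goel and Sah (2026) also isolate the lead through sign symmetry and positivity of a linear response. They, like Sah and Sawhney, condition on opinion histories.
- The identity (B.8) is a second-moment form of fluctuation averaging from random matrix theory (see Erdős et al., 2013).

The main new step is to justify the cavity recursion on a graph with many short cycles, with an error smaller than the amplified noise of the first day.

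Section 2 states the two approximations, Section 3 applies them, and Section 4 discusses what remains open. Proofs are in the appendices.

### 1.4 Notations

Limits are taken as $n\to\infty$, and $p$ and $z$ may depend on $n$. Constants in $O(\cdot)$ and $\lesssim$ may depend on fixed parameters such as $t$. We write $\Phi$ and $\phi$ for the standard normal distribution function and density. Let $\Omega_t=\{\pm1\}^{t+1}$, with coordinates indexed by $0,\dots,t$. The graph induced on $U$ is $G[U]$, and $G-i=G[[n]\setminus\{i\}]$. We put $\mathbb E_i=\mathbb E[\,\cdot\mid G-i]$. A *$q$-random set* contains each element independently with probability $q$.

## 2 Main results

### 2.1 Assumptions and the Gaussian recursion

The natural size of $m_t$ is
$$r_t=d^{t/2}r_0,\qquad r_0=\max\{|m_0|,\,(nd)^{-1/2}\}.$$
We use the following assumptions.

- **A1 (Sparsity)** $p\to0$ and $d\to\infty$.
- **A2 (Connectivity)** $d\ge(1+\lambda)\log n$ for a constant $\lambda>0$.
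- **A3 (Signal size)** $r_0\ge d^{-\kappa}$ for a constant $\kappa$.

When $d\ge n^\varepsilon$, Assumptions A2 and A3 hold for every $z$.

We recursively define probability vectors $P_t$ on $\Omega_t$ and numbers $\Gamma_{ts}$ for $s<t$. Let $P_0$ be uniform. Given these objects up to index $t$, let $(\xi_0,\dots,\xi_t)$ be centered Gaussian with $\mathbb E\xi_s\xi_u=\sum_\omega P_t(\omega)\omega_s\omega_u$. For $\tau\in\Omega_{t+1}$ and $v\in\mathbb R^{t+1}$, set
$$F_\tau(v)=\mathbb P\big(\tau_{s+1}(\xi_s+v_s)>0\text{ for }0\le s\le t\big),\qquad v_s^\tau=\sum_{u<s}\Gamma_{su}\tau_u,$$
and
$$P_{t+1}(\tau)=\tfrac12F_\tau(v^\tau),\qquad \Gamma_{t+1,s}=\tfrac12\sum_\tau\tau_{t+1}\,\partial_sF_\tau(v^\tau).$$
For each $\tau_0$, the events defining $F_\tau(v^\tau)$ partition the probability space up to a null set, so $P_{t+1}$ has mass one. By induction, $P_t$ is strictly positive and invariant under $\omega\mapsto-\omega$. In particular, $\xi$ is nondegenerate.

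With $e_t$ the last coordinate vector, define
$$\psi_t(y)=\tfrac12\sum_\tau\tau_{t+1}F_\tau(v^\tau+ye_t),\qquad g_t=\psi_t'(0)=\Gamma_{t+1,t}.$$
The quantity $\tau_{t+1}\partial_tF_\tau(v)$ is the integral of a positive density over a face of an orthant. Hence $g_t>0$ and $\psi_t$ is strictly increasing. Symmetry gives $\psi_t(0)=0$. For example, $g_0=\sqrt{2/\pi}$ and $g_1=\sqrt{2/\pi}\,e^{-1/\pi}$.

### 2.2 Approximation of the lead and of the entries

**Theorem 2.1.** *Let Assumption A1 hold, and fix $t\ge1$.*

*(i) If $r_1\to0$, then $\mathbb ES_1=(g_0+o(1))\sqrt d\,S_0$, and $(S_1-\mathbb ES_1)/\sqrt n$ converges in law to $N(0,1)$.*

*(ii) If $r_{t+1}\to0$, then $m_{t+1}=g_t\sqrt d\,m_t+o_{\mathbb P}(r_{t+1})$.*

*(iii) If $r_{t+1}=O(1)$, then $m_{t+1}=\psi_t(\sqrt d\,m_t)+o_{\mathbb P}(1)$.*

Part (i) is essentially due to Berkowitz and Devlin (2022), and we include a short proof. Part (ii) is the central statement. It says that the noise created after the first day is negligible against the amplified first-day lead.

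**Theorem 2.2.** *Fix $t\ge0$, and suppose $p\le1/2$ and $d/\log^2n\to\infty$. For any $z$, with probability $1-o(1)$,*
$$\|Ax^t-d\,m_t\mathbf 1\|_\infty\le3\sqrt{d\log n}.$$

This is the order of error one would have if $x^t$ were independent of $A$. It implies that unanimity follows one day after $|m_t|$ exceeds $3\sqrt{(\log n)/d}$.

## 3 Applications

### 3.1 The winner and the power of few

**Theorem 3.1.** *Under Assumptions A1–A3, with probability $1-o(1)$, $S_1\ne0$ and the opinion $\operatorname{sgn}(S_1)$ wins. Moreover, (1.2) holds. If $d\ge n^\varepsilon$, then with probability $1-o(1)$ unanimity is reached by day $\lceil1/\varepsilon\rceil+2$.*

**Corollary 3.1.** *Fix $\varepsilon>0$. Uniformly over $n^{-1+\varepsilon}\le p\le1-\varepsilon$ and $z\in\{\pm1\}^n$,*
$$\mathbb P(+1\text{ wins})=\Phi\left(S_0\sqrt{\frac{2p}{\pi(1-p)}}\right)+o(1).\tag{3.1}$$

In the sparse polynomial range, the lead needed to win with probability $1-\eta>1/2$ is thus asymptotic to $\Phi^{-1}(1-\eta)\sqrt{\pi/(2p)}$. A lead $o(p^{-1/2})$ gives no asymptotic advantage, although unanimity is still reached.

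### 3.2 Time to unanimity

Let $t_*$ be the first day on which all vertices agree.

**Theorem 3.2.** *Suppose $p\to0$, $d=n^{\alpha+o(1)}$ and $r_0=n^{-\gamma+o(1)}$, where $\alpha>0$ and $2\gamma/\alpha$ is not an integer. Then $t_*=\lceil2\gamma/\alpha\rceil$ with probability $1-o(1)$.*

Suppose $1/\alpha$ is not an integer. A balanced start has $\gamma=(1+\alpha)/2$, so it takes exactly $\lceil1/\alpha\rceil+1$ updates. For a uniformly random start we condition on $z$ and take $\gamma=1/2$, which gives exactly $\lceil1/\alpha\rceil$ updates. In the latter case Goel and Sah (2026) proved the upper bound $2\lfloor1/\alpha\rfloor+2$ for $\alpha<1/2$.

## 4 Discussions

We have determined the winner and its distribution at all polynomial degrees, and the duration of the process away from boundary exponents. For $d=n^{o(1)}$ we obtain only the sufficient lead $nd^{-\kappa}$. The conjectures of Tran and Vu and of Benjamini et al. both remain open in that range. The number of relevant days is then unbounded, so one would need quantitative lower bounds on $g_t$ as $t\to\infty$, whereas our argument gives only positivity.

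It would also be natural to treat graphs of higher expected rank, such as stochastic block models, where each community carries its own lead.

## A Outline of proofs

The neighborhood of a vertex $i$ is independent of the dynamics on $G-i$. One cannot simply replace the true process by that one, however. Vertex $i$ changes the opinions of about $\sqrt d$ of its neighbors, which is as large as the fluctuation of $(Ax^t)_i$.

We therefore keep the first-order effect of $i$. Each neighbor responds, in $G-i$, as if it alone were attached to $i$. Lemma 1 shows that this predicts the history of $i$ through day $t$, except with probability $O(d^{t/2}/n)$. It takes the place of the Davis–Kahan theorem in the eigenvector setting.

An incorrect prediction requires both a misbehaving neighbor and a near-tie at $i$. To separate these two events, we embed the neighborhood of $i$ in a random set of twice the density. Misbehaving vertices are counted in the larger set, and the remaining randomness makes a near-tie unlikely.

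Averaging over $i$ gives a closed recursion for the empirical distribution of responses (Lemma 4). Subtracting its mirror image and linearizing proves Theorem 2.1. For Theorem 2.2 we leave out about $\log n$ vertices at once and take a union bound over their histories.

We use four standard facts.

**(F1)** If $h$ is an integer plus a sum of independent Bernoulli variables, with mean $a$ and variance $v>0$, then
$$\sup_{y\in\mathbb Z}\big|\sqrt v\,\mathbb P(h=y)-\phi\big((y-a)/\sqrt v\big)\big|\lesssim v^{-1/2}$$
(see Pitman, 1997). This covers sums with coefficients $\pm1$. In particular, all atoms of $h$ are $O(v^{-1/2})$, as are those of a Poisson variable of mean $v$.

**(F2)** The total variation distance between $\mathrm{Bin}(m,p)$ and $\mathrm{Poisson}(mp)$ is at most $p$ (Barbour and Hall, 1984).

**(F3)** An increasing and a decreasing function of independent Bernoulli variables have nonpositive covariance (Harris, 1960).

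**(F4)** Under A2 there are constants $c,C>0$ such that, with probability $1-o(1)$, all degrees are at least $cd$ and $\|A-p\mathbf 1\mathbf 1^T\|_2\le C\sqrt d$. This follows from the Chernoff bound and Lei and Rinaldo (2015, Theorem 5.2).

## B Proofs for Section 2

Assumption A1 is in force in Sections B.1–B.4.

### B.1 Leave-one-out lemmas

For $U\subseteq[n]$ and an integer array $b=(b_j^s)$, called an *input*, the system $(U,b)$ is
$$x_j^0=z_j,\qquad x_j^{s+1}=\operatorname{sgn}\Big(\sum_{l\in U}A_{jl}x_l^s+b_j^s+\tfrac12x_j^s\Big),\qquad j\in U.$$
If $i$ has history $\tau$ in $(U,b)$, then the other vertices evolve as in
$$(U\setminus\{i\},b'),\qquad b_j'=b_j+A_{ij}\tau.\tag{B.1}$$

Let $X_j(\sigma;U)$ be the history of $j$ when $j$ receives the input sequence $\sigma$ and all other inputs vanish. Its entry $X_j^s(\sigma;U)$ depends only on $\sigma_0,\dots,\sigma_{s-1}$. We omit $U$ when $U=[n]$.

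For $i\in U$ and a sign sequence $\tau$, put
$$H_s(\tau)=\sum_{j\in U\setminus\{i\}}A_{ij}\,X_j^s(\tau;U\setminus\{i\}).$$
For fixed $\tau$ this is linear in the $i$th row of $A$, with coefficients independent of that row. The *predicted history* $Y=Y_i(\sigma;U)$ is defined recursively by
$$Y^0=z_i,\qquad Y^{s+1}=\operatorname{sgn}\big(H_s(Y)+\sigma_s+\tfrac12Y^s\big).$$

In the next two definitions, inputs are bounded by $K$ in absolute value and histories are compared through day $t$.

- Vertex $i$ is *$(K,t)$-fragile in $U$* if $X_i(\sigma;U)\ne X_i(\sigma';U)$ for some $\sigma,\sigma'$.
- Vertex $i$ is *$(R,K,t)$-sensitive in $U$* if, for some $b$ supported on $R\cup\{i\}$, its history in $(U,b)$ differs from $X_i(b_i;U)$.

Sensitivity is increasing in $R$, and it depends on $R$ only through $R\setminus\{i\}$.

**Lemma 1.** *Fix $t\ge0$ and $K\ge1$. Let $|U|\ge n-K$ and $i\in U$. Let $R\subseteq U$ be $q$-random and independent of $G[U]$, with $q\le Kp$. Then*
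$$\mathbb P\big(i\text{ is }(R,K,t)\text{-sensitive in }U\big)+p\,\mathbb P\big(i\text{ is }(K,t)\text{-fragile in }U\big)\lesssim d^{t/2}/n.$$
*Moreover, with probability $1-O(d^{t/2}/n)$, we have $X_i(\sigma;U)=Y_i(\sigma;U)$ through day $t$ for all $\sigma$ bounded by $K$.*

**Proof.** We use induction on $t$, for all $K$ at once. For $t=0$ the exceptional events are empty. Assume the lemma for $t$, and put $U'=U\setminus\{i\}$.

Generate the neighborhood $\mathcal N$ of $i$ in $U'$ in two stages. First draw a $2p$-random set $\mathcal N'\subseteq U'$, and then keep each element with probability $1/2$. The set $R'=(R\cap U')\cup\mathcal N'$ is $q'$-random with $q'\le(K+2)p$, and it is independent of $G[U']$.

Call $j\in U'$ *bad* if it is $(R',K+2,t)$-sensitive in $U'$, or if it lies in $R$ and is $(K+2,t)$-fragile in $U'$. Let $W$ be the number of bad vertices in $\mathcal N'$. Whether $j$ is bad is independent of whether $j\in\mathcal N'$. The induction hypothesis therefore gives
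$$\mathbb EW\lesssim d^{1+t/2}/n.$$

Let $\mathcal E$ be the event that $W\ge1$ and $|H_s(\tau)|\le(K+3)W$ for some $s\le t$ and $\tau\in\Omega_t$. Given $G[U']$, $R$ and $\mathcal N'$, the number $W$ is fixed and each $H_s(\tau)$ is a shifted $\mathrm{Bin}(|\mathcal N'|,1/2)$ variable. Hence
$$\mathbb P(\mathcal E)\lesssim\mathbb E\frac{W}{\sqrt{1+|\mathcal N'|}}\le\mathbb EW\cdot\mathbb E\frac1{\sqrt{1+|\mathcal N'|}}\lesssim\frac{d^{(t+1)/2}}n.\tag{B.2}$$
The first inequality is (F1). The second is (F3), applied given $G[U']$ and $R$, since $W$ is increasing in $\mathcal N'$. The third uses $\mathbb E(1+|\mathcal N'|)^{-1}\le(2p|U|)^{-1}$.

Now let $b$ be bounded by $K$ and supported on $R\cup\{i\}$, and let $\tau$ be the history of $i$ in $(U,b)$. The input $b'$ in (B.1) is bounded by $K+1$ and supported on $R'$. Suppose $j\in\mathcal N$ is not bad. Since $j$ is not sensitive, its history through day $t$ is $X_j(b_j+\tau;U')$. This equals $X_j(\tau;U')$, because either $b_j=0$ or $j$ is not fragile. Consequently,
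$$\Big|\sum_{j\in U'}A_{ij}x_j^s-H_s(\tau)\Big|\le2W,\qquad s\le t.$$

If $\tau$ and $Y_i(b_i;U)$ first differ on day $s+1\le t+1$, it follows that
$$\tfrac12\le\big|H_s(\tau)+b_i^s+\tfrac12\tau_s\big|\le2W,$$
so $\mathcal E$ occurs. Thus, outside $\mathcal E$, the history of $i$ through day $t+1$ equals $Y_i(b_i;U)$ for every such $b$. This proves the last assertion and the bound on sensitivity.

Finally, if $i$ is $(K,t+1)$-fragile and $\mathcal E$ fails, then two predicted histories differ. At their first disagreement some $|H_s(\tau)|$ is at most $K+\frac12$. By (F1) this has probability $O(d^{-1/2})$, and $pd^{-1/2}\le d^{(t+1)/2}/n$. ∎

From now on, $\sigma$ is either a sign sequence or the zero sequence.

**Lemma 2.** *For $j\ne k$, the histories $X_j(\sigma)$ and $X_j(\sigma;[n]\setminus\{k\})$ agree through day $t$ with probability $1-O(d^{t/2}/n)$.*

**Proof.** Let $R$ be the neighborhood of $k$. By (B.1), a disagreement requires that, in $[n]\setminus\{k\}$, vertex $j$ is $(R,2,t)$-sensitive, or lies in $R$ and is $(2,t)$-fragile. Apply Lemma 1. ∎

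### B.2 A closed recursion for the responses

For $\omega\in\Omega_t$, define
$$\mu_t(\omega\mid\sigma)=\frac1n\#\{j:X_j(\sigma)=\omega\text{ through day }t\},\qquad M_t(\sigma)=\frac1n\sum_jX_j^t(\sigma).$$
Thus $M_t(0)=m_t$ and $\mu_0(\pm1)=(1\pm m_0)/2$.

For a nonnegative vector $a$ indexed by $\Omega_t$, let $N_\omega\sim\mathrm{Poisson}(da_\omega)$ be independent. For $\tau\in\Omega_{t+1}$, put
$$Q_{\tau,\sigma}(a)=\mathbb P\Big(\tau_{s+1}\Big(\sum_\omega\omega_sN_\omega+\sigma_s+\tfrac12\tau_s\Big)>0\text{ for }0\le s\le t\Big).$$

**Lemma 3.** *(a) If $\sum_\omega a_\omega\ge1/2$, then $|\partial_\omega Q_{\tau,\sigma}(a)|\lesssim\sqrt d$.*

*(b) For $\omega\in\Omega_t$, we have $Q_{\tau,\omega}-Q_{\tau,0}=d^{-1}\partial_\omega Q_{\tau,0}$.*

*(c) Suppose $a\to P_t$ and the numbers $v_s=\sqrt d\sum_\omega\omega_sa_\omega$ stay bounded. Then*
$$Q_{\tau,\sigma}(a)=F_\tau(v)+o(1),\qquad d^{-1/2}\partial_\omega Q_{\tau,\sigma}(a)=\sum_{s\le t}\omega_s\,\partial_sF_\tau(v)+o(1).$$

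**Proof.** Let $f(N)$ be the indicator of the event defining $Q_{\tau,\sigma}$. Differentiating the Poisson weights gives
$$\partial_\omega Q_{\tau,\sigma}(a)=d\,\mathbb E[f(N+e_\omega)-f(N)],\tag{B.3}$$
and, when $a_\omega>0$,
$$\partial_\omega Q_{\tau,\sigma}(a)=a_\omega^{-1}\,\mathbb E[f(N)(N_\omega-da_\omega)].\tag{B.4}$$
The difference in (B.3) vanishes unless $|\sum_\omega\omega_sN_\omega|\le3$ for some $s$. Each of these sums is a difference of two independent Poisson variables with total mean at least $d/2$. This proves (a). Increasing $N_\omega$ by one has the same effect as the input $\omega$, which proves (b).

For (c), pass to a subsequence on which $v$ converges. The variables $(N_\omega-da_\omega)/\sqrt d$ converge jointly in law to independent $Z_\omega\sim N(0,P_t(\omega))$. The vector $(\sum_\omega\omega_sZ_\omega)_s$ has the law of $\xi$, which gives no mass to the boundary of an orthant. This proves the first limit.

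The normalized variables are bounded in $L^2$, so we may also pass to the limit in (B.4). The limit of $d^{-1/2}\partial_\omega Q_{\tau,\sigma}(a)$ is
$$P_t(\omega)^{-1}\,\mathbb E\big[Z_\omega\mathbf 1\{\tau_{s+1}(\xi_s+v_s)>0\text{ for all }s\}\big].$$
This is the derivative of the orthant probability with respect to the mean of $Z_\omega$, which equals $\sum_s\omega_s\partial_sF_\tau(v)$. ∎

Since (c) holds along every admissible sequence, it also applies to random $a$ with $a\to P_t$ in probability and $v=O_{\mathbb P}(1)$.

**Lemma 4.** *For fixed $t\ge1$, $\tau\in\Omega_{t+1}$ and $\sigma$,*
$$\mu_{t+1}(\tau\mid\sigma)=\mu_0(\tau_0)\,Q_{\tau,\sigma}\big(\mu_t(\cdot\mid\tau)\big)+o_{\mathbb P}\big(d^{t/2}/\sqrt n\big).\tag{B.5}$$
*In particular, the error is $o_{\mathbb P}(r_{t+1})$.*

**Proof.** Let $f_i$ indicate that $X_i(\sigma)=\tau$ through day $t+1$. The left side of (B.5) is $n^{-1}\sum_if_i$.

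*Step 1: conditional means.* Define $\mu_t^{(i)}$ like $\mu_t$ but in $G-i$, still with normalization $1/n$. The event $Y_i(\sigma)=\tau$ says that $z_i=\tau_0$ and
$$\tau_{s+1}\big(H_s(\tau)+\sigma_s+\tfrac12\tau_s\big)>0\quad\text{for all }s\le t.$$
Given $G-i$, we have $H_s(\tau)=\sum_\omega\omega_sN_\omega$ with independent $N_\omega\sim\mathrm{Bin}(n\mu_t^{(i)}(\omega\mid\tau),p)$. Lemma 1 and (F2) thus give
$$\mathbb E\big|\mathbb E_if_i-\mathbf 1\{z_i=\tau_0\}\,Q_{\tau,\sigma}(\mu_t^{(i)}(\cdot\mid\tau))\big|\lesssim d^{(t+1)/2}/n+p.\tag{B.6}$$
By Lemma 2, $\mathbb E\|\mu_t^{(i)}(\cdot\mid\tau)-\mu_t(\cdot\mid\tau)\|_1\lesssim d^{t/2}/n$. By Lemma 3(a), the bound (B.6) therefore remains valid with $\mu_t$ in place of $\mu_t^{(i)}$. Since $t\ge1$, its right side is at most $2\sqrt p\,d^{t/2}/\sqrt n$.

It remains to show that $D_i=f_i-\mathbb E_if_i$ satisfies
$$\mathbb E\Big(\frac1n\sum_iD_i\Big)^2=o(d^t/n).\tag{B.7}$$
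The diagonal terms contribute at most $1/n$.

*Step 2: off-diagonal terms.* Fix $i\neq k$. Let $f_i'$ be the analogue of $f_i$ in $G-k$, and let $f_k'$ be the analogue of $f_k$ in $G-i$. The variable $D_i'=f_i'-\mathbb E_if_i'$ is a function of $G-k$, and $\mathbb E_iD_i'=0$. The symmetric statement holds for $D_k'$. Hence $D_iD_k'$, $D_i'D_k$ and $D_i'D_k'$ all have mean zero. With $\delta_i=f_i-f_i'$ and $\delta_k=f_k-f_k'$, we obtain
$$\mathbb ED_iD_k=\mathbb E\big[(\delta_i-\mathbb E_i\delta_i)(\delta_k-\mathbb E_k\delta_k)\big].\tag{B.8}$$
Lemma 2 gives $\mathbb E\delta_i^2+\mathbb E\delta_k^2\lesssim d^{(t+1)/2}/n$. For $t\ge2$, the Cauchy–Schwarz inequality now proves (B.7).

*Step 3: the case $t=1$.* Here Step 2 gives $O(p)$, and we need $o(p)$. Put $U=[n]\setminus\{i,k\}$ and
$$B=\Big\{j\in U:\Big|\sum_{l\in U}A_{jl}z_l\Big|\le2\Big\}.$$
Two rows of $A$ are independent given their common entry. So (F1) yields $\mathbb E|B|\lesssim n/\sqrt d$ and $\mathbb E|B|^2\lesssim n^2/d$.

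As in Lemma 1, obtain the neighborhoods of $i$ and $k$ in $U$ by thinning independent $2p$-random sets $\mathcal N_i'$ and $\mathcal N_k'$. Let
$$W=A_{ik}+|B\cap\mathcal N_i'\cap\mathcal N_k'|.$$
Deleting $k$ can change the day-one opinion of $j\in U$ only if $j\in B$ and $A_{jk}=1$. It therefore changes the neighbor sums of $i$ on days $0$ and $1$ by at most $2W$.

Hence $|\delta_i|\le\eta_i$, where $\eta_i$ indicates that $W\ge1$ and that one of these two sums, computed in $G-k$, has absolute value at most $4W$. In $G-k$, both sums have the form $\sum_{j\in U}\pm A_{ij}$, with signs determined by $G[U]$. Define $\eta_k$ in the same way.

Given $G[U]$, $A_{ik}$, $\mathcal N_i'$ and $\mathcal N_k'$, the variables $\eta_i$ and $\eta_k$ are independent. Applying (F1) and (F3) as in (B.2),
$$\mathbb E|\delta_i\delta_k|\lesssim\frac{\mathbb EW^2}d\lesssim\frac{p+p^2\,\mathbb E|B|+p^4\,\mathbb E|B|^2}d\lesssim\frac p{\sqrt d}+p^2.$$
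The same two facts give
$$\mathbb E[\eta_i\mid G-i,\mathcal N_k']\lesssim p\,\big(1+|B\cap\mathcal N_k'|\big)/\sqrt d.$$
Since $\mathbb E|B\cap\mathcal N_k'|^2\lesssim d$, Jensen's inequality shows that $\|\mathbb E_i\delta_i\|_{L^2}\lesssim p$, and likewise for $k$. Expanding (B.8), we conclude that
$$|\mathbb ED_iD_k|\lesssim p/\sqrt d+p^{3/2}=o(p).\qquad∎$$

### B.3 The first day

We will prove by induction that the following hold for all $\omega$ and $\sigma$ whenever $r_t\to0$:

- **(I1)** $\mu_t(\omega\mid\sigma)=P_t(\omega)+o_{\mathbb P}(1)$.
- **(I2)** $\mu_t(\omega\mid\sigma)-\mu_t(-\omega\mid-\sigma)=O_{\mathbb P}(r_t)$.
- **(I3)** $M_t(\sigma)=m_t+d^{-1/2}\sum_{s<t}\Gamma_{ts}\sigma_s+o_{\mathbb P}(d^{-1/2}+r_t)$.
- **(I4)** $M_t(\sigma)+M_t(-\sigma)=2m_t+o_{\mathbb P}(r_t)$.

They are immediate for $t=0$. Note that (I2) implies $m_t=O_{\mathbb P}(r_t)$.

**Lemma 5.** *If $r_1\to0$, then (I1)–(I4) hold for $t=1$, and so does Theorem 2.1(i).*

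**Proof.** Only $\sigma=\sigma_0\in\{0,\pm1\}$ matters. Let $h$ be $(Az)_i$ with at most three terms omitted. It has mean $o(\sqrt d)$ and variance $(1+o(1))d$. By (F1), for each fixed $y\in\mathbb Z+\frac12$,
$$\mathbb E\operatorname{sgn}(h+y+1)-\mathbb E\operatorname{sgn}(h+y)=(g_0+o(1))\,d^{-1/2}.\tag{B.9}$$
This is uniform over initial vectors whose lead lies between $-|S_0|$ and $|S_0|$.

*Variances.* If each $u_i$ is a function of the $i$th row of $A$, then for $i\ne k$,
$$\operatorname{Cov}(u_i,u_k)=p(1-p)\,\Delta_ku_i\,\Delta_iu_k,\tag{B.10}$$
where $\Delta_ku_i=\mathbb E[u_i\mid A_{ik}=1]-\mathbb E[u_i\mid A_{ik}=0]$. Together with (B.9), this gives $\operatorname{Var}\mu_1(\omega\mid\sigma)=O(1/n)$.

Since $\mathbb E\mu_1(\omega\mid\sigma)\to1/4=P_1(\omega)$, we get (I1). Since $\mathbb E[M_1(\sigma)-m_1]=\sigma(g_0+o(1))d^{-1/2}$ and $n^{-1/2}=o(d^{-1/2})$, we get (I3).

Next take $u_i=X_i^1(1)+X_i^1(-1)-2X_i^1(0)$. Then (B.9) gives $\Delta_ku_i=o(d^{-1/2})$ and $\mathbb Eu_i^2=O(d^{-1/2})$. Hence $M_1(1)+M_1(-1)-2m_1$ has variance $o(1/n)$.

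*Means.* Consider the expectations of
$$m_1,\qquad\mu_1(\omega\mid\sigma)-\mu_1(-\omega\mid-\sigma),\qquad M_1(1)+M_1(-1)-2m_1.$$
Each depends on $z$ only through $S_0$ and is an odd function of $S_0$. Changing one $z_j$ from $-1$ to $1$ adds $2A_{ij}$ to $(Az)_i$. By (B.9), the three expectations then change by $(2g_0+o(1))\sqrt d/n$, $O(\sqrt d/n)$ and $o(\sqrt d/n)$ respectively. The vertex $j$ itself contributes only $O(1/n)$.

It takes $|S_0|$ such changes to move the lead from $-|S_0|$ to $|S_0|$. The three expectations are therefore $(g_0+o(1))\sqrt d\,m_0$, $O(r_1)$ and $o(r_1)$. As $r_1\ge n^{-1/2}$, this proves (I2), (I4) and the formula for $\mathbb ES_1$.

*Normality.* We use Stein's method. Put $D_i=x_i^1-\mathbb Ex_i^1$ and $\zeta=n^{-1/2}\sum_iD_i$. Let $c_{ki}$ be the change in $x_k^1$ when $A_{ik}$ is switched from $0$ to $1$. It is a function of $G-i$, and (B.9) gives
$$\mathbb Ec_{ki}=z_i(g_0+o(1))d^{-1/2},\qquad\mathbb E|c_{ki}|=O(d^{-1/2}).$$
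We have
$$\sqrt n\,(\zeta-\mathbb E_i\zeta)=D_i+L_i,\qquad L_i=\sum_{k\ne i}c_{ki}(A_{ik}-p),\qquad\mathbb EL_i^2\lesssim\sqrt d.$$
Let $f$ be bounded with two bounded derivatives. Since $\mathbb E_iD_i=0$, a Taylor expansion around $\mathbb E_i\zeta$ gives
$$\mathbb E\zeta f(\zeta)=\frac1n\sum_i\mathbb E\big[f'(\mathbb E_i\zeta)\,\mathbb E_i(D_i^2+D_iL_i)\big]+O(\sqrt p).$$
Here $\mathbb E_iD_i^2=1-o(1)$, and
$$\mathbb E_iD_iL_i=p(1-p)\sum_{k\neq i}c_{ki}\,\mathbb Ec_{ik}=\frac p{\sqrt d}\sum_{k\ne i}c_{ki}\,(g_0z_k+o(1)).$$
The sum $\sum_kz_kc_{ki}$ has mean $o(n/\sqrt d)$ because $m_0\to0$, and variance $O(n)$ by (B.10). So $\mathbb E_iD_iL_i\to0$ in $L^1$, uniformly in $i$.

Since also $\zeta-\mathbb E_i\zeta\to0$ in $L^2$, we obtain $\mathbb E\zeta f(\zeta)-\mathbb Ef'(\zeta)\to0$. As $\mathbb E\zeta^2=O(1)$, every subsequential limit of $\zeta$ satisfies Stein's identity and is standard normal. ∎

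### B.4 Proof of Theorem 2.1

Part (i) is contained in Lemma 5. Let $t\ge1$, suppose $r_{t+1}\to0$, and assume (I1)–(I4) at all times $s\le t$.

Fix $\tau\in\Omega_{t+1}$, and put $a_\omega=\mu_t(\omega\mid\tau)$ and $\bar a_\omega=\mu_t(-\omega\mid-\tau)$. Both vectors converge to $P_t$ in probability. Since $\sqrt d\,r_s\to0$ for $s\le t$, (I2) and (I3) give
$$\sqrt d\sum_\omega\omega_sa_\omega=\sqrt d\,M_s(\tau)\to v_s^\tau,\qquad\sqrt d\sum_\omega\omega_s\bar a_\omega=-\sqrt d\,M_s(-\tau)\to v_s^\tau$$
in probability. Thus Lemma 3(c) applies uniformly on the segment from $\bar a$ to $a$. With Lemma 4, it gives (I1) at time $t+1$.

Lemmas 4 and 3(b), (c) also give
$$\mu_{t+1}(\tau\mid\sigma)-\mu_{t+1}(\tau\mid0)=\frac1{2\sqrt d}\sum_{s\le t}\sigma_s\,\partial_sF_\tau(v^\tau)+o_{\mathbb P}(d^{-1/2}+r_{t+1}).$$
Multiplying by $\tau_{t+1}$ and summing over $\tau$ proves (I3) at time $t+1$.

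The substitution $\omega\mapsto-\omega$ shows that $Q_{-\tau,-\sigma}(\mu_t(\cdot\mid-\tau))=Q_{\tau,\sigma}(\bar a)$. Since $\mu_0(\pm1)=\frac12+o(r_{t+1})$, Lemma 4 yields
$$\mu_{t+1}(\tau\mid\sigma)-\mu_{t+1}(-\tau\mid-\sigma)=\tfrac12\big[Q_{\tau,\sigma}(a)-Q_{\tau,\sigma}(\bar a)\big]+o_{\mathbb P}(r_{t+1}).$$
By (I2), $\|a-\bar a\|_1=O_{\mathbb P}(r_t)$. Integrating the gradient along the segment, the right side becomes
$$\frac{\sqrt d}2\sum_{s\le t}\big[M_s(\tau)+M_s(-\tau)\big]\,\partial_sF_\tau(v^\tau)+o_{\mathbb P}(r_{t+1}).$$
The terms with $s<t$ contribute $O_{\mathbb P}(r_t)=o_{\mathbb P}(r_{t+1})$. Applying (I4) to the term $s=t$, we arrive at
$$\mu_{t+1}(\tau\mid\sigma)-\mu_{t+1}(-\tau\mid-\sigma)=\sqrt d\,m_t\,\partial_tF_\tau(v^\tau)+o_{\mathbb P}(r_{t+1}).$$
This proves (I2) at time $t+1$. Multiplying by $\tau_{t+1}$ and summing over $\tau$ gives
$$M_{t+1}(\sigma)+M_{t+1}(-\sigma)=2g_t\sqrt d\,m_t+o_{\mathbb P}(r_{t+1}).$$
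The case $\sigma=0$ is part (ii). Comparing general $\sigma$ with $\sigma=0$ gives (I4), which completes the induction.

For part (iii) we have $r_t\to0$, so (I1)–(I4) hold up to time $t$. Now $\sqrt d\,m_t=O_{\mathbb P}(1)$, and (I3) gives
$$\big(\sqrt d\,M_s(\tau)\big)_{s\le t}=v^\tau+\sqrt d\,m_te_t+o_{\mathbb P}(1).$$
By Lemmas 4 and 3(c), $\mu_{t+1}(\tau\mid0)=\frac12F_\tau(v^\tau+\sqrt d\,m_te_t)+o_{\mathbb P}(1)$. Multiply by $\tau_{t+1}$ and sum over $\tau$. ∎

### B.5 Proof of Theorem 2.2

Let $k=\lceil\log n\rceil$, and define
$$Z_s(L)=\{j:|(Ax^u)_j|\le L\text{ for some }u<s\},\qquad\mathcal G_s=\{|Z_s(2k+2)|\le n/2\}.$$

*Step 1: prescribed histories.* Fix $J\subseteq[n]$ and $\theta\in(\Omega_t)^J$. Let $y^0,\dots,y^t$ be the process in which the vertices of $J$ follow $\theta$ and all others follow (1.1). For every graph, $y=x$ for one of the $2^{(t+1)|J|}$ choices of $\theta$.

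Fix $s\le t$, and condition on $G[J]$, $G[J^c]$ and the values of $y^0,\dots,y^s$. Given the two graphs, these values occur exactly when every $l\notin J$ obeys its first $s$ update equations. The equations of $l$ involve no unrevealed edges other than $(A_{lj})_{j\in J}$. These vectors therefore remain independent over $l\notin J$.

Call $l\notin J$ *firm* if
$$\Big|\sum_{j\notin J}A_{lj}y_j^u\Big|\ge|J|+1\quad\text{for all }u<s.$$
Firmness is determined by the conditioning, and the equations of a firm vertex place no constraint on its edges to $J$. Hence the edges between $J$ and the firm vertices are conditionally i.i.d. Bernoulli$(p)$, independent of the other edges. If $y=x$, every vertex outside $J\cup Z_s(2|J|)$ is firm.

*Step 2: near-ties are rare.* Let $J_0\subseteq J$ with $|J_0|=k$ and $|J|\le k+1$. On $\mathcal G_s\cap\{y=x\}$ there are at least $n/4$ firm vertices. Whenever there are that many, condition further on the edges between $J$ and the non-firm vertices. The sums $(Ay^s)_j$, $j\in J_0$, are then independent, with atoms $O(d^{-1/2})$ by (F1). A union bound over $\theta$ gives, for $L\ge1$ and some $C=C(t)$,
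$$\mathbb P\Big(\mathcal G_s,\ \max_{j\in J_0}|(Ax^s)_j|\le L\ \Big|\ G[J]\Big)\le\big(CL/\sqrt d\big)^k.\tag{B.11}$$

Suppose a count $\Xi$ satisfies $\mathbb E[\Xi(\Xi-1)\cdots(\Xi-k+1)\mathbf 1_{\mathcal G_s}]\le a^k$. Markov's inequality then gives
$$\mathbb P(\mathcal G_s,\ \Xi\ge e^3a+k)\le n^{-3}.$$
By (B.11), this applies to the number of $j$ with $|(Ax^s)_j|\le L$, with $a=CLn/\sqrt d$. Taking $J=J_0\cup\{i\}$, it also applies to the number of such $j$ adjacent to a given vertex $i$, with $a=CL\sqrt d$.

For $L=2k+2$ the first bound is $o(n)$, because $k=o(\sqrt d)$. As $Z_0$ is empty, induction on $s$ shows that $\mathcal G_0,\dots,\mathcal G_t$ all hold with probability $1-o(1)$. Taking $L=2$, we then have with probability $1-o(1)$ that
$$p\,|Z_t(2)|+\max_i\sum_{l\in Z_t(2)}A_{il}=O(\sqrt d).\tag{B.12}$$

*Step 3: one row.* Apply Step 1 with $J=\{i\}$ and $s=t$. By Bernstein's inequality,
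$$\Big|\sum_{l\text{ firm}}(A_{il}-p)\,y_l^t\Big|\le2\sqrt{d\log n}$$
fails with probability at most $n^{-2+o(1)}$. With probability $1-o(1)$ it therefore holds for all $i$ and $\theta$, including those for which $y=x$. Finally,
$$(Ax^t)_i-d\,m_t=\sum_{l\ne i}(A_{il}-p)x_l^t-px_i^t.$$
The non-firm vertices lie in $Z_t(2)$, so by (B.12) they contribute $O(\sqrt d)$. ∎

## C Proofs for Section 3

### C.1 Proof of Theorem 3.1

It suffices to argue along subsequences on which every $r_t$, and also $\sqrt p\,S_0$, has a finite or infinite limit. By symmetry, assume $S_0\ge0$.

*Small leads.* Suppose $r_1\to0$. We have $\sqrt n\,r_1=\max\{1,\sqrt p\,S_0\}$. By Theorem 2.1(i), $m_1/r_1$ converges in law either to a nondegenerate Gaussian or to $g_0$. In both cases the limit has no atom at zero, and
$$\mathbb P(S_1>0)=\Phi(g_0\sqrt p\,S_0)+o(1).$$
So it is enough to show that $\operatorname{sgn}(S_1)$ wins.

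By A3 there is a last index $T\ge1$ with $r_T\to0$. Theorem 2.1(ii) gives
$$\frac{m_T}{r_T}=g_1\cdots g_{T-1}\,\frac{m_1}{r_1}+o_{\mathbb P}(1).\tag{C.1}$$
If $r_{T+1}\to\infty$, then $\sqrt d\,m_T\operatorname{sgn}(S_1)\to\infty$ in probability. Otherwise $r_{T+1}$ has a positive finite limit. In that case Theorem 2.1(iii), with the strict monotonicity of $\psi_T$ and $\psi_T(0)=0$, shows that $m_{T+1}\operatorname{sgn}(S_1)$ is positive and bounded away from zero in probability. In either case there is $t\in\{T,T+1\}$ such that
$$\sqrt d\,m_t\operatorname{sgn}(S_1)\to\infty\quad\text{in probability}.$$

The remaining step is the usual contraction argument (Chakraborti et al., 2023; Tran and Vu, 2023). Work on the event in (F4), and put $E=A-p\mathbf 1\mathbf 1^T$. Suppose $m_t>0$, the other case being symmetric, and let $V_s=\{i:x_i^s=-1\}$. Each $i\in V_{t+1}$ has $(Ex^t)_i\le-dm_t$, so
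$$|V_{t+1}|\le\frac{C^2n}{d\,m_t^2}=o_{\mathbb P}(n).\tag{C.2}$$
Each $i\in V_{s+1}$ has at least $cd/2$ neighbors in $V_s$. If $|V_s|\le cn/4$, this gives $(E\mathbf 1_{V_s})_i\ge cd/4$, and hence
$$|V_{s+1}|\le\frac{16C^2}{c^2d}\,|V_s|.$$
Thus $V_s$ is eventually empty.

Now suppose $d\ge n^\varepsilon$. Since $d^{(T-1)/2}/\sqrt n\le r_T\to0$, we have $T\le\lceil1/\varepsilon\rceil$. In both cases above, $|m_{T+1}|$ is bounded away from zero in probability; in the first case this follows from (C.2). Theorem 2.2 then gives unanimity on day $T+2$.

*Large leads.* If $r_1\not\to0$, then $m_0\gtrsim d^{-1/2}$. Choose $z'\le z$ entrywise with lead $(1+o(1))nd^{-3/4}$. For $z'$, Assumption A3 holds, $r_1\to0$, and $\sqrt p\,S_0\to\infty$. By the previous case, with probability $1-o(1)$ its day-one lead is positive and $+1$ wins, within the stated time if $d\ge n^\varepsilon$. The map (1.1) preserves the entrywise order, so the same holds for $z$. Both sides of (1.2) tend to one. ∎

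### C.2 Proof of Corollary 3.1

Pass to a subsequence on which $p$ converges. If the limit is zero, apply Theorem 3.1.

Otherwise $p$ is bounded away from $0$ and $1$. For such $p$ and bounded $S_0$, Sah and Sawhney (2024, Theorem 1.3) prove that one of the two opinions wins with probability $1-o(1)$ and that (3.1) holds. The case $|S_0|\to\infty$ follows by monotone comparison with arbitrarily large bounded leads. ∎

### C.3 Proof of Theorem 3.2

Let $T=\lfloor2\gamma/\alpha\rfloor$. For some $c>0$ and all large $n$, we have $r_T\le n^{-c}$ and $\sqrt d\,r_T\ge n^c$.

If $T=0$, then $|m_0|=r_0$. If $T\ge1$, then (C.1) shows that $|m_T|/r_T$ and its reciprocal are both $O_{\mathbb P}(1)$. In either case, with probability $1-o(1)$,
$$3\sqrt{(\log n)/d}<|m_T|<1.$$
Unanimity persists once reached, so the upper bound gives $t_*>T$. The lower bound and Theorem 2.2 give $t_*\le T+1$. ∎

## References

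Abbe, E., Fan, J., Wang, K. and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48. arXiv:1709.09565.

Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95.

Benjamini, I., Chan, S.-O., O'Donnell, R., Tamuz, O. and Tan, L.-Y. (2016). Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. *Stochastic Process. Appl.* 126.

Berkowitz, R. and Devlin, P. (2022). Central limit theorem for majority dynamics: bribing three voters suffices. arXiv:2010.08172.

Chakraborti, D., Kim, J. H., Lee, J. and Tran, T. (2023). Majority dynamics on sparse random graphs. arXiv:2105.12709.

Eissfeller, H. and Opper, M. (1992). New method for studying the dynamics of disordered spin systems without finite-size effects. *Phys. Rev. Lett.* 68.

Erdős, L., Knowles, A., Yau, H.-T. and Yin, J. (2013). The local semicircle law for a general class of random matrices. *Electron. J. Probab.* 18.

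Fountoulakis, N., Kang, M. and Makai, T. (2020). Resolution of a conjecture on majority dynamics: rapid stabilisation in dense random graphs. arXiv:1910.05820.

Goel, G. and Sah, A. (2026). Majority dynamics on sparse random graphs. arXiv:2609.14957.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56.

Jaffe, S. (2025). A new bound in majority dynamics on random graphs. Preprint.

Kanoria, Y. and Montanari, A. (2011). Majority dynamics on trees and the dynamic cavity method. *Ann. Appl. Probab.* 21.

Kim, J. H. and Tran, B. (2025). A new density limit for unanimity in majority dynamics on random graphs. arXiv:2503.07447.

Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43.

Pitman, J. (1997). Probabilistic bounds on the coefficients of polynomials with only real zeros. *J. Combin. Theory Ser. A* 77.

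Sah, A. and Sawhney, M. (2024). Majority dynamics: the power of one. arXiv:2105.13301.

Tran, L. and Vu, V. (2020). Reaching a consensus on random networks: the power of few. arXiv:1911.10279.

Tran, B. and Vu, V. (2023). The "power of few" phenomenon: the sparse case. arXiv:2302.05605.

Zhong, Y. and Boumal, N. (2018). Near-optimal bounds for phase synchronization. *SIAM J. Optim.* 28.
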